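\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Hel}{H_{el}}
\newcommand{\hK}{\widehat K}
\newcommand{\hD}{\widehat D}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\dom}{Dom}

\begin{document}
\title[The decay law in non-relativistic QED]{The Decay Law of Quasi-Stationary
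States in Non-Relativistic QED up to an Optimal Error of Fourth Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the survival amplitude of an atomic eigenstate in the Pauli--Fierz
model up to an error $\cO(g^4)$, uniformly in the time $s$. It is the sum of a
matrix exponential and an explicit term of size $g^2(1+s)^{-2}$. No golden rule
condition, non-degeneracy or spectral cutoff is needed. With a cutoff below the
ionization threshold we obtain a resonance expansion with remainder
$\cO(g^2(1+s)^{-2})$. Without a cutoff, the $2s$ state of hydrogen shows that
the error $g^4$ can be attained and need not decay.
\end{abstract}
\maketitle

\section{Introduction and Main Result}

Bach, Fr\"ohlich and Sigal \cite{BFS} bounded the lifetime of excited atomic
states in non-relativistic QED from above. Hasler, Herbst and Huber \cite{HHH}
proved that the survival amplitude follows an exponential law, uniformly in
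time, with an error $\cO(g^\epsilon)$, $\epsilon<1/3$, in the coupling constant.
Abou Salem, Faupin, Fr\"ohlich and Sigal \cite{AFFS} obtained $\cO(g^{2/3})$ for
a simple eigenvalue. Both results assume that Fermi's golden rule gives a
positive rate, and neither error bound decays in time. Decaying remainders are
known for isolated resonances \cite{Hun}, and in an abstract setting with a
smooth reduced resolvent and a golden rule condition \cite{KM}. See \cite{CJN}
for abstract results when the golden rule rate vanishes, and \cite{AN} for the
Markov approximation in a Pauli--Fierz model.

Here we compute the leading deviation from the exponential law and show that
what remains is $\cO(g^4)$ for all times. This order is optimal. We also prove a
time dependent remainder estimate, a point left open in \cite{HHH}. The results
hold for every eigenvalue below the ionization threshold.

We use the model and the units of \cite{HHH}. The Hilbert space is
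$\mathcal H_{el}\otimes\mathcal F$, where $\mathcal H_{el}$ describes $N$
electrons with spin and $\mathcal F$ is the photon Fock space, with vacuum
$\Omega$. The variable $k$ includes the polarization index, and the polarization
vectors $\varepsilon(k)$ are real and independent of $|k|$. Put
$\varphi(f):=a^*(f)+a(f)$ and
\[
 G_y(k):=\frac{\kappa(|k|)}{2\pi|k|^{1/2}}\,\varepsilon(k)e^{-ik\cdot y},
 \qquad A_\kappa(y):=\varphi(G_y).
\]
The ultraviolet cutoff $\kappa$ is positive on $[0,\infty)$ and tends to $1$ at
$0$. It extends to a bounded, rapidly decreasing analytic function on a cone
around the positive axis. The Hamiltonian is $H_g:=H_0+W_g$, where
\begin{gather*}
 H_0:=\Hel+H_f,\qquad H_f:=\int|k|a^*(k)a(k)\,dk,\qquad W_g:=gW_1+g^2W_2,\\
 \Hel:=-\Delta+V_C,\qquad
 V_C:=-\sum_l\frac{\mathcal Z}{|x_l|}+\sum_{l<l'}\frac1{|x_l-x_{l'}|},\\
 W_1:=\sum_l\bigl\{2A_\kappa(\alpha x_l)\cdot p_l
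   +\alpha\,\sigma_l\cdot(\nabla\times A_\kappa)(\alpha x_l)\bigr\},\qquad
 W_2:=\sum_l{:}A_\kappa(\alpha x_l)^2{:}\,.
\end{gather*}
Here $p_l=-i\nabla_{x_l}$, $\alpha$ is the fine structure constant, and
$g=\alpha^{3/2}$. Let $E_0<E_1<\dots$ be the eigenvalues of $\Hel$ below
$\Sigma:=\inf\sigma_{ess}(\Hel)$, with eigenprojections $P_0,P_1,\dots$. We
write $\Phi=\phi\otimes\Omega$, $\Phi_i=\phi_i\otimes\Omega$ and
$\jb{s}=(1+|s|^2)^{1/2}$.

Fix $j$ and define an operator $\cC(t)$ on $\ran P_j$ by
\[
 \langle\phi_1,\cC(t)\phi_2\rangle
 :=\langle W_1\Phi_1,e^{-it(H_0-E_j)}W_1\Phi_2\rangle .
\]
It involves only the uncoupled dynamics, and $\|\cC(t)\|\le C\jb t^{-2}$ by
Appendix~\ref{A:osc}. We set
\begin{equation}\label{ZY}
 Z_j(\alpha):=i\int_0^\infty\cC(t)\,dt,\qquad
 Y(s):=\lim_{R\to\infty}\int_s^R dt\int_t^\infty\cC(t')\,dt' .
\end{equation}
Thus $Z_j(\alpha)$ is the level shift operator, called $\tilde Z(\alpha)$ in
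\cite{HHH}. The golden rule condition of that paper is $\Im Z>0$ for $Z:=Z_j(0)$.

\begin{theorem}\label{T1}
Let $E_j$ be any eigenvalue of $\Hel$ below $\Sigma$ and let $g$ be small. The
limit in \eqref{ZY} exists and $\|Y(s)\|\le C\jb s^{-2}$ for $s\ge0$. There is
an operator
\[
 M_j=E_j-g^2Z_j(\alpha)+\cO(g^4)
\]
on $\ran P_j$, with $\sup_{s\ge0}\|e^{-isM_j}\|\le C$, such that for all
normalized $\phi_1,\phi_2\in\ran P_j$ and all $s\ge0$
\[
 \langle\Phi_1,e^{-isH_g}\Phi_2\rangle
 =\bigl\langle\phi_1,\bigl[(1+g^2Y(0))e^{-isM_j}-g^2e^{-isE_j}Y(s)\bigr]
 \phi_2\bigr\rangle+b(g,s),
\]
where $|b(g,s)|\le Cg^4$. The constants do not depend on $g$ or $s$.
\end{theorem}

Below the ionization threshold the whole remainder decays.

\begin{theorem}\label{T2}
Let $F\in C_0^\infty((-\infty,\Sigma))$ be identically $0$ or identically $1$
near each $E_i$. Let $\cE$ be a finite sum of spaces $\ran P_i$ which includes
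those with $F(E_i)=1$. For small $g$ and each $i$ with $F(E_i)=1$ there are
linear maps $A_i:\ran P_i\to\cE$, $B_i:\cE\to\ran P_i$ and
$M_i:\ran P_i\to\ran P_i$ with
\[
 A_i=P_i+\cO(g^2),\quad B_i=P_i+\cO(g^2),\quad M_i=E_i-g^2Z_i(\alpha)+\cO(g^4),
\]
such that for all normalized $\phi_1,\phi_2\in\cE$ and all $s\ge0$
\[
 \Bigl|\langle\Phi_1,F(H_g)e^{-isH_g}\Phi_2\rangle
 -\sum_{i:\,F(E_i)=1}\langle\phi_1,A_ie^{-isM_i}B_i\phi_2\rangle\Bigr|
 \le Cg^2\jb s^{-2}.
\]
\end{theorem}

Since this remainder is integrable, it controls the mean lifetime.

\begin{cor}\label{C3}
In Theorem \ref{T2} let $F(E_i)=\delta_{ij}$, and let $\phi\in\ran P_j$ be
normalized. Then
\[
 \tau_g:=\int_0^\infty|\langle\Phi,F(H_g)e^{-isH_g}\Phi\rangle|^2ds
 =\int_0^\infty|\langle\phi,A_je^{-isM_j}B_j\phi\rangle|^2ds+\cO(g^2),
\]
where both sides may be infinite. If $\Im Z>0$ and $Z\phi=\Gamma\phi$, then
$g^2\tau_g\to(2\Im\Gamma)^{-1}$ as $g\to0$.
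\end{cor}

\begin{rem}
For $s\ge1/g$, Theorem \ref{T1} is a pure exponential law with error $\cO(g^4)$.
It covers the level $n=2$ of hydrogen, which is excluded in \cite{HHH}. It also
contains the theorem of \cite{HHH}. Indeed, if $\Im Z>0$, Duhamel's formula lets
us replace $M_j$ by $E_j-g^2Z$ at the cost of $C(g^2+\|Z_j(\alpha)-Z\|)$, and
this is $\cO(g^{2/3})$ by \cite[Remark 2]{HHH}.
\end{rem}

\begin{rem}
One would like an exponential law with remainder $Cg^2\jb s^{-2}$ and no cutoff.
This is false: for the $2s$ state of hydrogen the remainder can be of size $g^4$
at arbitrarily large times (Theorem \ref{B1}). The power $s^{-2}$ in the bound
for $Y$ is sharp as well (Theorem \ref{B2}). We do not decide whether the
eigenvalues of $M_j$ are non-real when the golden rule condition fails.
\end{rem}

\begin{rem}
We use Sigal's generalized Pauli--Fierz transformation \cite{Sig} and an
induction over infrared cutoffs, as in \cite{Piz,BBP}. The smooth spectral
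cutoff is used as in \cite{Hun,BFS,HHH}. For the energies outside the cutoff we
adapt Cook's method and the velocity bound that enter the construction of
asymptotic fields in \cite{FGS}. Two further points remove the golden rule
condition. Self-adjointness of $H_g$ restores the resolvent bound at every scale.
And an eigenvalue is followed only as long as its distance to the real axis is
below the current scale.
\end{rem}

\section{Proof of the Main Result}\label{S2}

The estimates used in this section are proved in Section \ref{S3}, and standard
facts are collected in Appendix \ref{SA}. Unless stated otherwise, $g$ and
$\alpha\in[0,1]$ are now independent parameters, and constants are uniform in
$\alpha$.

Fix $E_j$, let $d:=\dim\ran P_j$, and let $\cE\supset\ran P_j$ be a finite sum
of spaces $\ran P_i$. Let $I\subset(-\infty,\Sigma)$ be a compact interval which
has $E_j$ in its interior and contains no other $E_i$. We write $[X]_\cE$ for
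the compression of an operator $X$ to $\cE\otimes\Omega\cong\cE$, and put
$m(z):=[(H_g-z)^{-1}]_\cE$.

Let $\zeta_y(k):=G_0(k)\cdot y\,e^{-|k|^2|y|^2}$, $\zeta:=\sum_l\zeta_{x_l}$ and
$U:=e^{ig\varphi(\zeta)}$. Then
\begin{equation}\label{gauge}
 UH_gU^*=\sum_l(p_l+g\varphi(\mathsf a_l))^2+V_C+H_f+g\varphi(\mathsf b)+g^2v(x),
\end{equation}
with $\mathsf a_l$, $\mathsf b$, $v$ given in Appendix \ref{A:gauge}. We apply
the dilation $x\mapsto e^\theta x$, $k\mapsto e^{-\theta}k$ and continue to
$\theta=i\vartheta$, with $\vartheta>0$ small and fixed. This turns
\eqref{gauge} into an operator $K$, and the map $\cE\ni\phi\mapsto U\Phi$ into a
map $J=J(\theta,g)$. Let $J':=J(\bar\theta,\bar g)^*$. These objects are
analytic in $g$, which may now be complex.

Let $\rho_n:=2^{-n}\rho_0$ for $-1\le n\le\infty$, with $\rho_0$ fixed in
Section \ref{S3}. For $0\le n\le\infty$ we obtain $K_n$ from $K$ by multiplying
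$\mathsf a_l$ and $\mathsf b$ by $1_{|k|\ge\rho_n}$. It commutes with the
projection $\Pi_n$ onto the states without photons in $\{|k|<\rho_n\}$. A hat
denotes restriction to $\ran\Pi_n$, and
\[
 m_n(z):=J'(\hK_n-z)^{-1}\Pi_nJ .
\]
The index $-1$ refers to the uncoupled system:
$K_{-1}:=\Hel(\theta)+e^{-\theta}H_f$, $\Pi_{-1}$ is the vacuum projection, and
$m_{-1}(z):=(\Hel-z)^{-1}|_\cE$. Put $\mu_n:=m_{n+1}-m_n$. We use the coordinates
\[
 z(\lambda,r):=\lambda-e^{-\theta}r,\qquad\lambda\in I,\ r\in\R,
\]
so that $\Im z=r\sin\vartheta$. Finally, with a small $g_0>0$, let
\[
 \DD_n:=\{g\in\C:|g|^2<2^{-n}g_0^2\},\qquad \GG_n:=\DD_n\cup(-g_0,g_0).
\]

\begin{prop}\label{P4}
Let $F$ be smooth, supported in the interior of $I$, and equal to $1$ near
$E_j$. For small real $g$ there are maps $A:\ran P_j\to\cE$,
$M:\ran P_j\to\ran P_j$ and $B:\cE\to\ran P_j$ such that, for $s\ge0$,
\begin{gather*}
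 [F(H_g)e^{-isH_g}]_\cE=Ae^{-isM}B+b_F(g,s),\\
 \|b_F(g,s)\|\le Cg^2\jb s^{-2},\qquad \|b_F(g,s)-g^2b^{(2)}_F(s)\|\le Cg^4 .
\end{gather*}
Moreover $BP_j=P_j$, $B=P_j+\cO(g^2)$, and
\[
 A=P_j+g^2A^{(2)}+\cO(g^4),\qquad M=E_j-g^2Z^{(2)}+\cO(g^4).
\]
The coefficients $b_F^{(2)}$, $A^{(2)}$, $Z^{(2)}$ do not depend on $g$ and are
bounded uniformly in $\alpha$.
\end{prop}

\begin{proof}
Let $\tilde F$ be an almost analytic extension of $F$ which is supported in the
interior of $\{z(\lambda,r):\lambda\in I,|r|\le1\}$ and equals $1$ on a
neighborhood $\cN$ of $E_j$. By \eqref{HS},
\begin{equation}\label{start}
 [F(H_g)e^{-isH_g}]_\cE=e^{-isE_j}P_j
 +\frac1\pi\int\bar\partial\tilde F(z)\,e^{-isz}(m-m_{-1})(z)\,d^2z .
\end{equation}

\emph{The lower half-plane:} For bounded $z$ we have
$\|W_g(H_0-z)^{-1}\|\le C|g|/|\Im z|$. We iterate the resolvent identity. Odd
powers of $g$ change the parity of the photon number and drop out, so
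\[
 m-m_{-1}=\cO(g^2|\Im z|^{-3}),\qquad m-m_{-1}=g^2m^{(2)}+\cO(g^4|\Im z|^{-5}).
\]
Since $\bar\partial\tilde F=\cO(|\Im z|^5)$, the region $\Im z<0$ contributes a
term with both properties claimed for $b_F$.

\emph{The upper half-plane:} We use the numbers $r_n<0$, the sets $S_n$ and the
contours $\gamma_n$ of Lemma \ref{L8}. By parts b) and d) of that lemma,
$m-m_{-1}=\sum_{n\ge-1}\mu_n$, uniformly on the part of the support of
$\bar\partial\tilde F$ where $\Im z>0$. Stokes' theorem on $\{r>r_n\}$ gives
\[
 \frac1\pi\int_{\Im z>0}\bar\partial\tilde F\,e^{-isz}\mu_n\,d^2z
 =q_n(s)+\ell_n(s),\qquad
 q_n(s):=-\frac1{2\pi i}\oint_{\gamma_n}e^{-isz}\mu_n\,dz,
\]
\[
 \ell_n(s):=\frac1{2\pi i}\int_{r=r_n}\tilde Fe^{-isz}\mu_n\,dz
 -\frac1\pi\int_{r_n<r<0}\bar\partial\tilde F\,e^{-isz}\mu_n\,d^2z .
\]
We estimate the line integral by Lemma \ref{L8} c), either directly or after one
integration by parts. In the strip we use Lemma \ref{L8} b) and
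$|\bar\partial\tilde F\,e^{-isz}|\le C\jb s^{-2}$. For $g\in\GG_{n+1}$ this yields
\begin{equation}\label{ell}
 \|\ell_n(s)\|\le C|g|^2\bigl(\min\{\rho_n^{3/2},\rho_n/s\}\,e^{-c\rho_ns}
 +\rho_n^2\jb s^{-2}\bigr).
\end{equation}
As $\sum_n\rho_ne^{-c\rho_ns}\le C\jb s^{-1}$, we get
$\sum_n\|\ell_n(s)\|\le Cg^2\jb s^{-2}$. Let $b_F$ be the sum of the $\ell_n$
and the contribution of the lower half-plane.

\emph{The pole terms:} For $n\ge0$ let $\mathcal X_n$ be the spectral subspace
of $\hK_n$ for $S_{n-1}$. Split it as $\mathcal Y_n\oplus\mathcal Z_n$ according
to $S_n$ and $S_{n-1}\setminus S_n$. By Lemma \ref{L8} a),
$\dim\mathcal X_0=d$ and $\dim\mathcal X_{n+1}=\dim\mathcal Y_n$. If
$\mathcal X$ is one of these subspaces, with Riesz projection $P_{\mathcal X}$,
put $\mathcal X(s):=J'e^{-is\hK_n|_{\mathcal X}}P_{\mathcal X}\Pi_nJ$. Then
$q_{-1}(s)=\mathcal X_0(s)-e^{-isE_j}P_j$ and
$q_n(s)=\mathcal X_{n+1}(s)-\mathcal Y_n(s)$ for $n\ge0$. Hence
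\[
 u_n(s):=e^{-isE_j}P_j+\sum_{l=-1}^{n-1}q_l(s)
 =\mathcal Z_0(s)+\dots+\mathcal Z_{n-1}(s)+\mathcal X_n(s).
\]
The dimensions on the right add up to $d$. Taking the direct sum, we can write
$u_n(s)=A_{(n)}e^{-isM_{(n)}}B_{(n)}$, with $M_{(n)}$ acting on a space of
dimension $d$.

Lemma \ref{L8} also gives
\begin{equation}\label{mom}
 \|q_n(0)\|+\|q_n'(0)\|\le C|g|^2\rho_n(\rho_n+|g|^2).
\end{equation}
So $u_n(0)=P_j+\cO(g^2)$, and $B_{(n)}$ maps $\ran P_j$ bijectively onto the
$d$-dimensional space. We identify the two spaces by this map. Then
$B_{(n)}P_j=P_j$ and
\begin{equation}\label{AMB}
\begin{gathered}
 A_{(n)}=u_n(0)|_{\ran P_j},\qquad B_{(n)}=(P_jA_{(n)})^{-1}P_ju_n(0),\\
 M_{(n)}=i(P_jA_{(n)})^{-1}P_ju_n'(0)|_{\ran P_j}.
\end{gathered}
\end{equation}
By \eqref{mom} these maps have limits $A,B,M$. Thus $u_n(s)\to Ae^{-isM}B$ for
each $s$, and \eqref{start} becomes the asserted decomposition.

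\emph{Expansion in $g$:} Let $y_n$ be one of $\ell_n(s)$, $q_n(0)$, $q_n'(0)$.
On $\DD_{n+1}$ it is even and analytic in $g$, and by \eqref{ell} and
\eqref{mom} it is bounded by $C|g|^2\rho_n^{3/2}$. Schwarz's lemma, applied to
$y_n/g^2$ as a function of $g^2$, gives
\[
 y_n=g^2y_n^{(2)}+\cO(|g|^4\rho_n^{1/2})\quad\text{on }\DD_{n+1},
 \qquad\|y_n^{(2)}\|\le C\rho_n^{3/2}.
\]
If a real $g$ is not in $\DD_{n+1}$, then $\rho_n\le Cg^2$, and both $y_n$ and
$g^2y_n^{(2)}$ are $\cO(g^2\rho_n)$. These $n$ contribute $\cO(g^4)$ in total.
Therefore $\sum y_n=g^2\sum y_n^{(2)}+\cO(g^4)$, uniformly in $s$. Together with
\eqref{AMB} this proves the expansions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $F$ as in Proposition \ref{P4}, compress all terms to $\ran P_j$, and put
$M_j:=M$. The proposition shows that $\|e^{-isM}\|\le C$ and, on letting
$g\to0$, that $\|b_F^{(2)}(s)\|\le C\jb s^{-2}$.

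\emph{Removal of the cutoff:} Let $F_1(\lambda):=(1-F(\lambda))(\lambda-E_j)^{-2}$.
All derivatives of $F_1$ are integrable, so
$F_1(\lambda)=\int\check F_1(t)e^{-it\lambda}dt$ with $\check F_1$ bounded and
rapidly decreasing. Since $(H_g-E_j)\Phi_i=W_g\Phi_i$,
\begin{equation}\label{high}
 \langle\Phi_1,(1-F(H_g))e^{-isH_g}\Phi_2\rangle
 =\langle W_g\Phi_1,F_1(H_g)e^{-isH_g}W_g\Phi_2\rangle .
\end{equation}
Define $\tilde Y(s)$ by
\[
 -e^{-isE_j}\langle\phi_1,\tilde Y(s)\phi_2\rangle
 :=\langle\phi_1,b_F^{(2)}(s)\phi_2\rangle
 +\langle W_1\Phi_1,F_1(H_0)e^{-isH_0}W_1\Phi_2\rangle .
\]
The last term is at most $\int|\check F_1(t)|\,\|\cC(s+t)\|dt$, so
$\|\tilde Y(s)\|\le C\jb s^{-2}$. For $g=\alpha^{3/2}$, Proposition \ref{P4} and
Lemma \ref{L10} give, uniformly in $s\ge0$,
\begin{multline}\label{almost}
 \langle\Phi_1,e^{-isH_g}\Phi_2\rangle\\
 =\langle\phi_1,[(1+g^2A^{(2)})e^{-isM}-g^2e^{-isE_j}\tilde Y(s)]\phi_2\rangle
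 +\cO(g^4).
\end{multline}

\emph{Identification of the coefficients:} Now fix $\alpha$ and $s$ and let
$g\to0$. By \eqref{high} and strong resolvent convergence, \eqref{almost} holds
with error $o(g^2)$. The function $\langle\Phi_1,e^{-is(H_g-E_j)}\Phi_2\rangle$
has derivative $0$ at $s=0$, and its second derivative is
$-\langle W_g\Phi_1,e^{-is(H_g-E_j)}W_g\Phi_2\rangle$. Comparing the
coefficients of $g^2$, we find
\[
 A^{(2)}+isZ^{(2)}-\tilde Y(s)=-\int_0^sdt\int_0^t\cC(t')dt'
 =isZ_j(\alpha)+\int_0^sdt\int_t^\infty\cC(t')dt' .
\]
Dividing by $s$ and letting $s\to\infty$ gives $Z^{(2)}=Z_j(\alpha)$. Since
$\tilde Y(s)\to0$, the limit in \eqref{ZY} then exists, $A^{(2)}=Y(0)$, and
$\tilde Y=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} and Corollary \ref{C3}]
By a partition of unity, $F$ is a finite sum of functions, each supported in the
interior of an interval $I$ as above for some $E_i$ and equal to $F(E_i)$ near
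$E_i$. We may enlarge $\cE$ to include these levels and compress afterwards. If
$F(E_i)=1$ we apply Proposition \ref{P4}, where $Z^{(2)}=Z_i(\alpha)$ as just
shown. If $F(E_i)=0$, the function is the difference of two functions equal to
$1$ near $E_i$. With the same $\cN$, $g_0$ and contours for both, the pole terms
cancel. This proves the theorem.

In the corollary both amplitudes are bounded, and their difference has
$L^1$-norm $\cO(g^2)$. If $\Im Z>0$, then $M_j=E_j-g^2(Z+o(1))$ gives
$\|e^{-isM_j}\|\le e^{-cg^2s}$. The limit follows by dominated convergence in
the variable $g^2s$.
\end{proof}

\section{Technical Lemmas}\label{S3}

\subsection{Removal of the Infrared Cutoff}
Let $T:=1-\Delta+H_f$ and $\delta:=|I|+1$, and let $P$ be the Riesz projection
of $\Hel(\theta)$ for $E_j$. By Appendix \ref{A:dil} we can choose
$\rho_0\le1/2$ with $[E_j-2\rho_0,E_j+2\rho_0]\subset I$ such that the closed
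$2\rho_0$-neighborhood $S$ of $\{z(\lambda,r):\lambda\in I,r\ge0\}$ lies in the
resolvent set of $\Hel(\theta)+\delta P$. On $S$ we have
\[
 \|(1-\Delta+|z|)(\Hel(\theta)+\delta P-z)^{-1}\|\le C,
\]
by compactness for bounded $z$, and for large $z$ because $V_C$ has relative
bound zero. For $z\in S$ define
\[
 Q_n(z):=(K_n+\delta P-z)^{-1},\qquad
 D_n(z):=1-\delta PQ_n(z)P\quad\text{on }\ran P\otimes\mathcal F .
\]
Since $S-e^{-\theta}[0,\infty)\subset S$, the spectral theorem for $H_f$ gives
$\|TQ_{-1}\|\le C$. By \eqref{field} and \eqref{form},
$\|(K_n-K_{-1})T^{-1}\|\le C|g|$. Hence, uniformly in $n$ and $z$,
\begin{equation}\label{Q}
 \|TQ_n\|\le C,\qquad\|Q_n-Q_{-1}\|\le C|g|,\qquad\|T\jb xQ_nP\|\le C .
\end{equation}
The last bound follows from $\jb xQ_n=Q_n\jb x+Q_n[K_n+\delta P,\jb x]Q_n$,
because the commutator is $T$-bounded and $\jb xP$ is bounded. The same bounds
hold with $Q_n^*$, $P^*$ in place of $Q_n$, $P$. In particular $D_n$ and
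$\partial_zD_n$ are uniformly bounded.

On each of the spaces $\ran\Pi_{n'}$, $n'\ge n$, the operator $K_n-z$ is
invertible if and only if $D_n(z)$ is, and then
\begin{equation}\label{wood}
 (K_n-z)^{-1}=Q_n+\delta\,Q_nPD_n^{-1}PQ_n .
\end{equation}
Let $0\le n<n'\le\infty$. Denote by $H_f^<$ the energy of the photons with
$|k|<\rho_n$, and put $w_n:=\min\{1,\rho_n+H_f^<\}$. These photons are free in
$K_n$. Thus $w_n$ commutes with $K_n$, and on $\ran\Pi_{n'}$
\begin{equation}\label{fibre}
 D_n(z(\lambda,r))=\hD_n(z(\lambda,r+H_f^<)),\qquad
 \sigma(H_f^<)\subset\{0\}\cup[\rho_{n'},\infty).
\end{equation}

We call a pair $(X,X')$ of uniformly bounded operators \emph{close} if $X$
commutes with $\Pi_n$ and
\begin{gather*}
 \|(X'-X)\Pi_n\|+\|\Pi_n(X'-X)\|\le C|g|\rho_n,\\
 \|\Pi_n(X'-X)\Pi_n\|\le C|g|^2\rho_n^2 .
\end{gather*}
Sums and products of close pairs are close, as one sees by multiplying out.

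\begin{lemma}\label{L5}
Let $0\le n<n'\le\infty$ and $z\in S$. The pair $(Q_n,Q_{n'})$ is close, and
$\dot D:=D_{n'}-D_n$ satisfies
\[
 \|\dot Dw_n^{-1/2}\|+\|w_n^{-1/2}\dot D\|\le C|g|\rho_n^{3/2},\qquad
 \|\Pi_n\dot D\Pi_n\|\le C|g|^2\rho_n^3 .
\]
The same holds if $K_{n'}$ is replaced by $K_n+t(K_{n'}-K_n)$, $0\le t\le1$.
\end{lemma}

\begin{proof}
Let $\varphi_<$ and $\varphi_>$ be the dilated field operators restricted to
$\rho_{n'}\le|k|<\rho_n$ and to $|k|\ge\rho_n$. Then $V:=K_{n'}-K_n$ equals
\begin{multline*}
 \sum_l\bigl\{2g\varphi_<(\mathsf a_l)\cdot(e^{-\theta}p_l+g\varphi_>(\mathsf a_l))
 -ige^{-\theta}(\nabla_{x_l}\cdot\varphi_<(\mathsf a_l))
 +g^2\varphi_<(\mathsf a_l)^2\bigr\}\\+g\varphi_<(\mathsf b).
\end{multline*}
Let $\nu\in\{0,1\}$. By \eqref{form}, each form factor $f$ occurring in
$\varphi_<$ has $\|f\|_{\rho_n}\le C\rho_n^{\nu+1/2}\jb x^\nu$. From
\eqref{field} and $\rho_n+H_f^<\le w_n(1+H_f)$ we obtain
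\[
 \|V\psi\|+\|V^*\psi\|\le C|g|\rho_n^{\nu+1/2}\|T\jb x^\nu w_n^{1/2}\psi\| .
\]
Only $\varphi_<(\mathsf a_l)^2$ contributes to $\Pi_nV\Pi_n$, which is therefore
a function of $x$ bounded by $C|g|^2\rho_n^{2+\nu}\jb x^\nu$. Now use \eqref{Q},
$w_n\Pi_n=\rho_n\Pi_n$, and
\[
 Q_{n'}-Q_n=-Q_{n'}VQ_n=-Q_nVQ_{n'}=-Q_nVQ_n+Q_nVQ_{n'}VQ_n .
\]
The choice $\nu=0$ gives closeness, and $\nu=1$ gives the bounds on $\dot D$.
The argument is unchanged for $tV$.
\end{proof}

\begin{lemma}\label{L6}
For each $L\ge1$ there is a constant $C_L$ such that the following holds for
$|g|\le1/C_L$. Let $0\le n<n'\le\infty$ and $z=z(\lambda,r)$ with $r\ge-\rho_0$.
Suppose that $D_n(z)$ has an inverse $\cG$ on $\ran\Pi_{n'}$ with
$\|w_n\cG\|\le L$. Then $K_n+t(K_{n'}-K_n)-z$ is invertible on $\ran\Pi_{n'}$
for $0\le t\le1$, and
\begin{gather*}
 \|\hD_{n'}(z)^{-1}\|\le(1+C_L|g|\rho_n)\|\cG\|,\\
 \|\partial_z^\nu(m_{n'}-m_n)(z)\|\le C_L|g|^2\rho_n^2\|\cG\|^{1+\nu},
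 \qquad\nu=0,1 .
\end{gather*}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $L$. Since $w_n\ge\rho_n$, we have
$c\le\|\cG\|\le L/\rho_n$, and Lemma \ref{L5} gives
$\|\dot D\cG\|+\|\cG\dot D\|\le C|g|\rho_n$. A Neumann series proves the
invertibility. It also shows that $\cG':=\hD_{n'}^{-1}$ satisfies
$\|\cG'-\cG\|\le C|g|\rho_n\|\cG\|$. From
$\cG'-\cG=-\cG\dot D\cG+\cG\dot D\cG'\dot D\cG$ we get
\[
 \|\Pi_n(\cG'-\cG)\Pi_n\|\le C|g|^2(\rho_n^3\|\cG\|^2+\rho_n^2\|\cG\|)
 \le C|g|^2\rho_n^2\|\cG\| .
\]
So $(\cG,\cG')/\|\cG\|$ is close. By \eqref{wood}, so is $(R,R')/\|\cG\|$, where
$R$ and $R'$ are the resolvents of $K_n$ and $K_{n'}$ on $\ran\Pi_{n'}$. With
$\bar\Pi:=\Pi_{n'}-\Pi_n$,
\begin{multline*}
 m_{n'}-m_n=J'\bigl\{\Pi_n(R'-R)\Pi_n+\bar\Pi(R'-R)\Pi_n\\
 +\Pi_n(R'-R)\bar\Pi+\bar\Pi R'\bar\Pi\bigr\}J .
\end{multline*}
By \eqref{J}, each $\bar\Pi$ gains a factor $C|g|\rho_n$. This proves the case
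$\nu=0$. As $\partial_zD_n$ is bounded, the bounds on $\cG$ and $w_n\cG$ persist,
up to a factor $2$, on a disc in $S$ of radius $c/\|\cG\|$ around $z$. The above
argument applies on this disc, and Cauchy's estimate gives the case $\nu=1$.
\end{proof}

We next introduce a majorant for the resolvents. For non-real $g$ let
$\mathfrak n$ be the unit point mass at $E_j$. For real $g$, add to it the
spectral measures of $H_g$ in the vectors of an orthonormal basis of
$\cE\otimes\Omega$. Put
\[
 \beta(\lambda,r):=r^{-1/4}\int(|\lambda-\lambda'|+r)^{-3/4}
 \,d\mathfrak n(\lambda'),\qquad 0<r\le1,
\]
and $\beta(\lambda,r):=\beta(\lambda,1)$ for $r>1$. For $\lambda\in I$ and
$0<r\le r'\le1$,
\begin{equation}\label{beta}
 c\le\beta(\lambda,r)\le\frac Cr,\quad
 \int_I\beta(\lambda,r)^2d\lambda\le\frac Cr,\quad
 \frac r{r'}\le\frac{\beta(\lambda,r')}{\beta(\lambda,r)}
 \le\Bigl(\frac r{r'}\Bigr)^{1/4}.
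\end{equation}
The integral bound is Minkowski's inequality. For real $\lambda'$ we have
$|\lambda'-z(\lambda,r)|\ge c(|\lambda-\lambda'|+|r|)$. Hence, for
$z=z(\lambda,r)$ with $r\ne0$,
\begin{equation}\label{sa}
 |z-E_j|^{-1}\le C\beta(\lambda,|r|),\quad\text{and}\quad
 \|m(z)\|\le C\beta(\lambda,|r|)\ \text{ if $g$ is real}.
\end{equation}

\begin{lemma}\label{L7}
There are $\epsilon\in(0,1/4]$, $C_*$, $C_1$ and $g_0$ such that the following
holds for $n\ge0$, $g\in\GG_n$ and $z=z(\lambda,r)$.
\begin{itemize}
\item[a)] If $r\ge\epsilon\rho_n$, then $\|\hD_n(z)^{-1}\|\le3C_*\beta(\lambda,r)$.
\item[b)] For $r\ge-\rho_n/2$ the Schur complement $\ff_n(z)$ of $\hD_n(z)$ on
$\ran P\otimes\Omega$ exists. It is an analytic $d\times d$ matrix with
$\|\partial_z\ff_n\|\le C$. It is invertible exactly when $\hD_n(z)$ is, and
\begin{equation}\label{schur}
 \|\ff_n^{-1}\|\le\|\hD_n^{-1}\|\le4\|\ff_n^{-1}\|+12C_*\beta(\lambda,\rho_n).
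\end{equation}
If $|z-E_j|>C_1|g|^2$, then $\|\ff_n(z)^{-1}\|\le C(1+|z-E_j|^{-1})$.
\item[c)] If $g$ is real and $r>0$, then $m_n(z)\to m(z)$ as $n\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The constants $C$ and $C_0$ in this proof do not depend on $\epsilon$ or $C_*$,
and $g_0$ is chosen last. We prove a) by induction, with $3C_*$ replaced by the
smaller number $C_*\prod_{0\le l<n}(1+\rho_l)$. We have
\begin{equation}\label{free}
 D_{-1}(z)^{-1}=1+\delta(E_j+e^{-\theta}H_f-z)^{-1}.
\end{equation}
With \eqref{Q} and \eqref{sa} this gives a) for $n=0$, if $C_*$ is large and
$g_0$ is small.

\emph{Step 1: a) for all $0\le l<n$ implies b) for $n$.}
Let $r\ge-\rho_n/2$. The projections $\Theta_l:=\Pi_{l+1}-\Pi_l$, $-1\le l<n$,
are mutually orthogonal and add up to $\bar\Pi:=\Pi_n-\Pi_{-1}$. Each $\Theta_l$
commutes with $D_l$. On its range the photons that are free in $K_l$ have energy
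at least $\rho_{l+1}\ge\rho_n$. By \eqref{fibre} and a), or by \eqref{free} if
$l=-1$,
\begin{equation}\label{shell}
 \|(D_l|_{\ran\Theta_l})^{-1}\|\le3C_*\beta(\lambda,\rho_{l+1}/2)
 \le\min\{6C_*\beta(\lambda,\rho_n),\,CC_*/\rho_l\}.
\end{equation}
For $\psi\in\ran\Pi_n$ write
$D_l\Theta_l\psi=\Theta_lD_n\psi-\Theta_l(D_n-D_l)\psi$. By Lemma \ref{L5} and
\eqref{Q}, $\|D_n-D_l\|\le C|g|\rho_l^{3/2}$. Therefore
\[
 \|\Theta_l\psi\|\le6C_*\beta(\lambda,\rho_n)\|\Theta_lD_n\psi\|
 +CC_*|g|\rho_l^{1/2}\|\psi\| .
\]
Taking the $\ell^2$-norm in $l$, we obtain
\begin{equation}\label{apriori}
 \|\bar\Pi\psi\|\le6C_*\beta(\lambda,\rho_n)\|\bar\Pi D_n\psi\|+CC_*|g|\,\|\psi\| .
\end{equation}
The same argument applies to $D_n^*$.

Let $D^{11},\dots,D^{22}$ be the blocks of $\hD_n$ with respect to $\Pi_{-1}$
and $\bar\Pi$. Applied to $\psi\in\ran\bar\Pi$, \eqref{apriori} and its adjoint
version show that $D^{22}$ is invertible, with
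$\|(D^{22})^{-1}\|\le12C_*\beta(\lambda,\rho_n)$. Put $X_1:=(D^{22})^{-1}D^{21}$
and $X_2:=D^{12}(D^{22})^{-1}$. If $\psi=\eta-X_1\eta$ with
$\eta\in\ran\Pi_{-1}$, then $\bar\Pi D_n\psi=0$. So \eqref{apriori} gives
$\|X_1\|\le CC_*|g|\le1$, and likewise for $X_2$. With $\ff_n:=D^{11}-D^{12}X_1$,
\begin{equation}\label{block}
\begin{gathered}
 \hD_n^{-1}=(D^{22})^{-1}+(\Pi_{-1}-X_1)\ff_n^{-1}(\Pi_{-1}-X_2),\\
 \partial_z\ff_n=(\Pi_{-1}-X_2)(\partial_zD_n)(\Pi_{-1}-X_1).
\end{gathered}
\end{equation}
This proves \eqref{schur} and the bound on $\partial_z\ff_n$. Finally,
$D^{12}=\cO(g)$ and $\Pi_{-1}(K_n-K_{-1})\Pi_{-1}=\cO(g^2)$. Hence
\[
 \Bigl\|\ff_n(z)-\frac{E_j-z}{E_j+\delta-z}\Bigr\|\le CC_*|g|^2,
\]
and the last claim of b) holds with $C_1$ a large multiple of $C_*$.

\emph{Step 2: a) for $n\ge1$ and $r\ge2\epsilon\rho_n$.}
By \eqref{fibre}, \eqref{beta} and a) for $n-1$, Lemma \ref{L6} applies to the
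pair $(n-1,n)$ with $L=CC_*/\epsilon$. The constant in a) grows by at most the
factor $1+C_L|g|\rho_{n-1}\le1+\rho_{n-1}$.

\emph{Step 3: a) for $n\ge1$ and $\epsilon\rho_n\le r\le2\epsilon\rho_n$.}
We claim that
\begin{equation}\label{reset}
 \|\hD_n(z)^{-1}\|\le C_0\bigl(\beta(\lambda,r)+C_*\beta(\lambda,\rho_n)\bigr).
\end{equation}
Choose $\epsilon$ with $C_0(2\epsilon)^{1/4}\le1/2$, and $C_*\ge2C_0$. By
\eqref{beta} the right side is then at most $C_*\beta(\lambda,r)$, which closes
the induction.

If $g\in\DD_n$, then $|z-E_j|\ge c\epsilon\rho_n>C_1|g|^2$, and \eqref{reset}
follows from b) and \eqref{sa}. Let $g$ be real, and assume for the moment that
\begin{equation}\label{boot}
 \|\hD_n(z(\lambda,r'))^{-1}\|\le4C_*\beta(\lambda,r')\quad\text{for all }r'\ge r .
\end{equation}
Then Lemma \ref{L6} applies to the pair $(n,\infty)$ along this half-line, with
$L=CC_*/\epsilon$. So $m_\infty$ is analytic near the half-line. It equals $m$
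for large $r'$ by Appendix \ref{A:dil}, hence on all of it. Lemma \ref{L6} and
\eqref{sa} now give
\[
 \|m_n(z)\|\le\|m(z)\|+4C_*C_Lg^2\beta(\lambda,r)\le C\beta(\lambda,r).
\]
Insert \eqref{block} into \eqref{wood}. Up to terms bounded by
$CC_*\beta(\lambda,\rho_n)$, the matrix $P_jm_nP_j$ equals
\[
 \delta\,\bigl\{P_jJ'Q_nP(\Pi_{-1}-X_1)\bigr\}\,\ff_n^{-1}\,
 \bigl\{(\Pi_{-1}-X_2)PQ_n\Pi_nJP_j\bigr\}.
\]
Up to $\cO(C_*g)$, the right brace is $(E_j+\delta-z)^{-1}$ times the
isomorphism $\phi\mapsto\phi(\theta)\otimes\Omega$ from $\ran P_j$ to
$\ran P\otimes\Omega$. The left brace is, to the same accuracy, the same multiple
of its inverse. So both have uniformly bounded inverses, and
$\|\ff_n^{-1}\|\le C(\|m_n\|+C_*\beta(\lambda,\rho_n))$. With \eqref{schur} this
proves \eqref{reset} under the assumption \eqref{boot}.

By Step 2, \eqref{boot} holds for $r=2\epsilon\rho_n$. It is a closed condition
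on $r$. It is also open, since it implies the bound with $C_*$ in place of $4C_*$
at $r$. Hence it holds down to $r=\epsilon\rho_n$. This proves a). The comparison
of $m_n$ with $m_\infty=m$ by Lemma \ref{L6}, for $\epsilon\rho_n\le r$, also
proves c).
\end{proof}

The next lemma takes us across the real axis.

\begin{lemma}\label{L8}
Let $\cN$ be a neighborhood of $E_j$ in $\C$, let $g_0$ be small, $n\ge-1$ and
$g\in\GG_{n+1}$. There are a number
$r_n\in[-\frac38\rho_{n+1},-\frac14\rho_{n+1}]$ and a contour $\gamma_n$ around
$E_j$ of length at most $C(\rho_n+|g|^2)$ with the following properties, where
$S_n:=\{z(\lambda,r):\lambda\in I,\ r\ge r_n\}$.
\begin{itemize}
\item[a)] The contour $\gamma_n$ lies in $S_n$. The spectra of $\hK_n$ and
$\hK_{n+1}$ in $S_n$ lie inside $\gamma_n$ and in the interior of $\cN$. They
consist of eigenvalues with the same total algebraic multiplicity, which is at
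most $d$ and equals $d$ for $n=-1$.
\item[b)] $\|\mu_n\|\le C|g|^2\rho_n$ on $\gamma_n$ and on $S_n\setminus\cN$.
\item[c)] On the line $r=r_n$,
\[
 \int_I\|\mu_n\|\,d\lambda\le C|g|^2\rho_n^{3/2},\qquad
 \int_I\|\partial_z\mu_n\|\,d\lambda\le C|g|^2\rho_n .
\]
\item[d)] For $g\in\DD_{n+1}$, $r_n$ and $\gamma_n$ do not depend on $g$, and on
the sets in b) and c) the function $\mu_n$ is even and analytic in $g$. For real
$g$ and $r>0$, $\sum_{l\ge-1}\mu_l=m-m_{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $g\in\DD_{n+1}$ we take $r_n=-\rho_{n+1}/4$. In all cases $\gamma_n$ is the
boundary of
\[
 \bigl\{z(\lambda,r):\ |\lambda-E_j|\le\max\{\rho_{n+1},C_2|g|^2\},\
 r_n\le r\le\rho_{n+1}\bigr\},
\]
with $C_2$ so large that $|z-E_j|>C_1|g|^2$ on and beyond the lateral sides.

For $n=-1$, the only spectrum of $K_{-1}|_{\ran\Pi_0}$ in $S_{-1}$ is the
isolated eigenvalue $E_j$, of multiplicity $d$. Regular perturbation theory
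applies. Conjugation with the photon parity changes $g$ into $-g$, so every
$m_n$ is even in $g$. In particular $\mu_{-1}$ and $\partial_z\mu_{-1}$ are
$\cO(g^2)$ on the sets in question.

Let $n\ge0$ and assume the lemma for $n-1$. We first choose $r_n$ so that
\begin{equation}\label{line}
 \|\hD_n(z(\lambda,r_n))^{-1}\|\le C\beta(\lambda,\rho_n),\qquad\lambda\in I .
\end{equation}
If $g\in\DD_{n+1}$, this follows from Lemma \ref{L7} b) and \eqref{sa}.
Otherwise, note that $\det\ff_n$ has at most $d$ distinct zeros in $S_{n-1}$, and
that all other zeros have $r<-\rho_{n+1}/2$. So we can pick $r_n$ in the stated
interval such that the line $r=r_n$ has distance at least $c\rho_n$ from all
zeros. For $|\lambda-E_j|\ge\rho_0$, \eqref{line} again follows from Lemma
\ref{L7} b). For the other $\lambda$ consider
\[
 \mathsf N(\xi):=\ff_n(z(\lambda,\rho_n))^{-1}\ff_n(\lambda+\rho_n\xi)
\]
on the fixed domain $\{t-e^{-\theta}t':|t|<1,\ -\frac12<t'<2\}$. The first factor
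is bounded by $3C_*\beta(\lambda,\rho_n)\le C/\rho_n$, and $\partial_z\ff_n$ is
bounded. Since $\mathsf N(-e^{-\theta})=1$, it follows that $\|\mathsf N\|\le C$.
The functions $\det\mathsf N$ thus form a normal family with no limit that
vanishes identically. The point $\xi_*:=-e^{-\theta}r_n/\rho_n$ lies in a fixed
compact subset and has distance at least $c$ from the zeros. By Hurwitz's
theorem, $|\det\mathsf N(\xi_*)|\ge c'$, uniformly in all parameters. Cramer's
rule gives $\|\mathsf N(\xi_*)^{-1}\|\le C$, and \eqref{schur} gives \eqref{line}.

By \eqref{line} and Lemma \ref{L7}, $\|\hD_n^{-1}\|\le C/\rho_n$ on the line, on
$\gamma_n$ and on $S_n\setminus\cN$. For $r\ge r_n$ and $r'\ge\rho_{n+1}$,
Lemma \ref{L7} a) gives
$\|\hD_n(z(\lambda,r+r'))^{-1}\|\le3C_*\beta(\lambda,r'/2)$. By \eqref{fibre},
Lemma \ref{L6} therefore applies to the pair $(n,n+1)$ on these sets, with a
fixed $L$. There $\|\cG\|\le C/\rho_n$, and $\|\cG\|\le C\beta(\lambda,\rho_n)$
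on the line. This proves b). Part c) follows from \eqref{beta} and the
Cauchy--Schwarz inequality. Part d) follows from the invertibility on these sets
and Lemma \ref{L7} c).

The location of the spectra in a) follows from Lemma \ref{L7} for $n$ and $n+1$.
By Lemma \ref{L6}, $\gamma_n$ stays in the resolvent set along the segment from
$K_n|_{\ran\Pi_{n+1}}$ to $\hK_{n+1}$. So the rank of the Riesz projection is
constant. By \eqref{shell}, $K_n|_{\ran\Theta_n}$ has no spectrum in $S_n$. The
rank is therefore that for $\hK_n$, which is at most $d$ since
$S_n\subset S_{n-1}$.
\end{proof}

\subsection{Removal of the Spectral Cutoff}
In this subsection $g=\alpha^{3/2}$ and $H:=H_g$. The statistics of the electrons
plays no role, and we work on the unsymmetrized space. For small $g$ and a
suitable constant $C$, the operators $T$ and $H+C$ define uniformly equivalent
graph norms and form norms.

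We let $f,f'$ denote components of $G_0$ multiplied by monomials in $k$, and put
$f_t:=e^{-it|k|}f$. We let $\chi,\chi'$ denote vectors in $\ran\Pi_{-1}$ with
$\|T^{1/2}\chi\|+\|\jb x\chi\|\le C$. With $\pi_l:=p_l+gA_\kappa(\alpha x_l)$,
\[
 \cW(f):=[W_g,a^*(f)]=g\sum_l\bigl\{2\langle G_{\alpha x_l},f\rangle\cdot\pi_l
 +\alpha\sigma_l\cdot\langle-ik\times G_{\alpha x_l},f\rangle\bigr\}.
\]
The coefficient of $\pi_l$ is divergence free, so \eqref{wave} gives
\begin{equation}\label{W}
\begin{gathered}
 \|\cW(f_t)T^{-1/2}\|+\|\cW(f_t)^*T^{-1/2}\|\le Cg\jb t^{-1},\\
 \|[a(f_t),\cW(f'_{t'})]\|\le Cg^2\jb t^{-1}\jb{t'}^{-1}.
\end{gathered}
\end{equation}
On $\dom T^{1/2}$ we have the Duhamel formulas
\begin{align}
 e^{-itH}a^*(f)&=a^*(f_t)e^{-itH}
   -i\int_0^te^{-i(t-u)H}\cW(f_u)e^{-iuH}du,\label{D1}\\
 a(f_t)e^{-itH}&=e^{-itH}a(f)
   -i\int_0^te^{-i(t-u)H}\cW(f_u)^*e^{-iuH}du.\label{D2}
\end{align}
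Fix a real $h\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$. Let
$E_*:=c_*\alpha^{-2}$, with $c_*$ small and fixed, and
\[
 \psi:=h(H/E_*)\chi,\qquad\psi_t:=e^{-itH}\psi .
\]
Define $\psi'$ from $\chi'$ in the same way. A superscript $0$ means that $H$ is
replaced by $H_0$.

\begin{lemma}\label{L9}
For all real $t,\tau$:
\begin{itemize}
\item[a)] $\|\cW(f_t)\psi_t\|\le Cg\jb t^{-5/4}$.
\item[b)] $\|a(f_{t+\tau})\psi_\tau\|
 \le Cg\bigl(\jb t^{-1}+|\int_0^\tau\jb{t+u}^{-1}du|\bigr)$.
\item[c)] $\|\psi_t-\psi_t^0\|\le Cg\jb t$ and
$|\langle\psi',\psi_t\rangle-\langle\psi^{\prime0},\psi_t^0\rangle|\le Cg^2\jb t^2$.
\end{itemize}
\end{lemma}

\begin{proof}
a) For $|t|\le1$ use \eqref{W}. We treat $t\ge1$; the case $t\le-1$ is the same.
Let $X$ be plus or minus a coordinate of $x_l$. Then $i[H,X]$ is plus or minus
twice a component of $\pi_l$, and $[[H,X],X]=-2$. For bounded $z$ we have
$\|\pi_l(H/E_*-z)^{-1}\|\le CE_*^{1/2}/|\Im z|$. So \eqref{HS} gives, for any
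$h_1\in C_0^\infty(\R)$,
\[
 \|[h_1(H/E_*),X]\|\le CE_*^{-1/2},\qquad\|[[h_1(H/E_*),X],X]\|\le CE_*^{-1}.
\]
In particular $\|X\psi\|\le C$. Take $h_1$ real with $h_1(\lambda)=\lambda$ on
the support of $h$, and let $\tilde H:=E_*h_1(H/E_*)$. Then
$\psi_\tau=e^{-i\tau\tilde H}\psi$ and $\|[[\tilde H,X],X]\|\le C$. For $c_*$
small, $\|[\tilde H,X]\|\le v_0:=1/(24\alpha)$.

Let $\Xi$ increase from $0$ to $1$ on $[1,2]$, with $\Xi'=\xi^2$ and
$\xi\in C_0^\infty((1,2))$. Let $\Xi_\tau,\xi_\tau$ be these functions evaluated
at $(X-v_0\tau)/(v_0t)$. By \eqref{comm},
\[
 \frac d{d\tau}\langle\psi_\tau,\Xi_\tau\psi_\tau\rangle
 =\frac{\langle\xi_\tau\psi_\tau,(i[\tilde H,X]-v_0)\xi_\tau\psi_\tau\rangle}{v_0t}
 +\cO((v_0t)^{-2})\le\frac C{(v_0t)^2}.
\]
Also $\Xi_0\le X^2/(v_0t)^2$, and $\Xi_t=1$ where $\alpha X\ge t/8$. We integrate
over $[0,t]$ and sum over the six choices of $X$ to get
\[
 \|1_{\alpha|x_l|\ge t/4}\,\psi_t\|\le C\alpha t^{-1/2}.
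\]
Let $0\le\eta\le1$ be a smooth function of $\alpha|x_l|/t$ which is $0$ below
$1/4$ and $1$ above $1/2$. Integration by parts and
$\|T\psi_t\|\le CE_*^{1/2}\le C/\alpha$ give
\[
 \|\eta\pi_l\psi_t\|^2\le C\|\eta\psi_t\|\,\|T\psi_t\|\le Ct^{-1/2}.
\]
By \eqref{wave}, the coefficients in the $l$th term of $\cW(f_t)$ are bounded by
$Cg(t^{-2}+\eta\,t^{-1})$. This proves a).

b) We have $h(\lambda/E_*)=\int\check h(u)e^{-iu\lambda}du$ with
$\int|\check h(u)|\jb u^2du\le C$, uniformly in $E_*\ge1$, and likewise for
$h^2$. Apply \eqref{D2} to $f_{t-u}$ and $\chi$. As $\chi$ contains no photons,
\eqref{W} gives $\|a(f_t)e^{-iuH}\chi\|\le Cg\jb u^2\jb t^{-1}$. Integrating
against $\check h$ yields $\|a(f_t)\psi\|\le Cg\jb t^{-1}$. Now apply \eqref{D2}
to $f_t$ and $\psi$.

c) We have $\|W_ge^{-iuH_0}\chi\|\le Cg$ and $\Pi_{-1}W_g\Pi_{-1}=0$. Duhamel's
formula, used once and twice, gives
\[
 \|(e^{-itH}-e^{-itH_0})\chi\|\le Cg|t|,\qquad
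 |\langle\chi',(e^{-itH}-e^{-itH_0})\chi\rangle|\le Cg^2t^2 .
\]
Insert the Fourier representations of $h$ and $h^2$.
\end{proof}

\begin{lemma}\label{L10}
Let $F_1$ be as in the proof of Theorem \ref{T1} and let
$\phi_1,\phi_2\in\ran P_j$ be normalized. Uniformly in $s\in\R$,
\[
 \langle W_g\Phi_1,F_1(H)e^{-isH}W_g\Phi_2\rangle
 =g^2\langle W_1\Phi_1,F_1(H_0)e^{-isH_0}W_1\Phi_2\rangle+\cO(g^4).
\]
\end{lemma}

\begin{proof}
Expand $e^{-i\alpha k\cdot x_l}$ to second order. Since $\jb x^n\phi_i\in H^2$
for all $n$, this writes $W_1\Phi_i$ as a finite sum of vectors $a^*(f)\chi$, up
to an error $\cO(\alpha^3)=\cO(g^2)$ in norm. The identity
$Ha(f)=a(f)H-a(|k|f)-\cW(f)^*$ shows that $(H+i)a(f)(H+i)^{-2}$ is bounded. As
$|F_1(\lambda)|\le C\jb\lambda^{-2}$, taking adjoints gives
\[
 \|F_1(H)a^*(f)(\chi-\psi)\|\le C\|(H-i)^{-1}(\chi-\psi)\|
 \le CE_*^{-3/2}\le Cg^2 .
\]
The same holds for $H_0$. So we may replace $\chi$ by $\psi$ on the left and by
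$\psi^0$ on the right. Since $\check F_1\in L^1$ and $\|W_2\Phi_i\|\le C$, it
suffices to prove, uniformly in $s\in\R$,
\begin{align}
 \langle a^*(f')\psi',e^{-isH}W_2\Phi_i\rangle&=\cO(g),\label{12}\\
 \langle a^*(f')\psi',e^{-isH}a^*(f)\psi\rangle
 &=\langle f',f_s\rangle\langle\psi^{\prime0},\psi^0_s\rangle+\cO(g^2).\label{11}
\end{align}
By \eqref{D1} and Lemma \ref{L9} a),
\begin{equation}\label{cook}
 \|e^{-itH}a^*(f)\psi-a^*(f_t)\psi_t\|\le Cg\quad\text{for all }t .
\end{equation}
So the left side of \eqref{12} is
$\langle\psi'_{-s},a(f'_{-s})W_2\Phi_i\rangle+\cO(g)$. The second vector has
exactly one photon, and its norm is at most $C\jb s^{-1}$ by \eqref{wave}. By
Lemma \ref{L9} c), the one-photon part of $\psi'_{-s}$ is $\cO(g\jb s)$. This
proves \eqref{12}.

In \eqref{11} we may assume $s>0$, by complex conjugation. By \eqref{D1} and the
commutation relations, the left side equals
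\begin{multline*}
 \langle f',f_s\rangle\langle\psi',\psi_s\rangle
 +\langle a(f)\psi'_{-s},a(f'_{-s})\psi\rangle\\
 -i\int_0^s\langle\cW(f'_{-t})\psi'_{-t},e^{-i(s-t)H}a^*(f)\psi\rangle\,dt .
\end{multline*}
The first term is the right side of \eqref{11}, by Lemma \ref{L9} c) and
$|\langle f',f_s\rangle|\le C\jb s^{-2}$. The second is at most
$Cg^2(1+\log\jb s)\jb s^{-1}$ by Lemma \ref{L9} b). In the integral,
\eqref{cook} and Lemma \ref{L9} a) let us replace the second vector by
$a^*(f_{s-t})\psi_{s-t}$ at the cost of $\cO(g^2)$. The integrand becomes
\[
 \langle[a(f_{s-t}),\cW(f'_{-t})]\psi'_{-t},\psi_{s-t}\rangle
 +\langle a(f_{s-t})\psi'_{-t},\cW(f'_{-t})^*\psi_{s-t}\rangle .
\]
By \eqref{W} and Lemma \ref{L9} b) it is bounded by
\[
 Cg^2\jb t^{-1}\Bigl(\jb{s-t}^{-1}+\log\frac s{s-t}\Bigr).
\]
We have $\int_0^s\jb t^{-1}\jb{s-t}^{-1}dt\le\pi/2$ and
$\int_0^st^{-1}\log\frac s{s-t}\,dt=\pi^2/6$. Hence the integral is $\cO(g^2)$.
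\end{proof}

\appendix
\section{Standard Estimates}\label{SA}

\subsection{Field Operators and Functional Calculus}
For $\rho>0$ put $\|f\|_\rho:=\|(\rho^{-1}+|k|^{-1})^{1/2}f\|$. If $f,f'$ are
supported in a set of momenta whose field energy is $H_f'$, then
\begin{equation}\label{field}
\begin{gathered}
 \|a^\#(f)(H_f'+\rho)^{-1/2}\|\le\|f\|_\rho,\\
 \|a^\#(f)a^\#(f')(H_f'+\rho)^{-1}\|\le C\|f\|_\rho\|f'\|_\rho .
\end{gathered}
\end{equation}
For $\rho=1$ these are the usual relative bounds (cf.\ \cite{BFS}), and the
general case follows by scaling.

Every $F\in C_0^\infty(\R)$ has an extension $\tilde F\in C_0^\infty(\C)$ with
$\bar\partial\tilde F=\cO(|\Im z|^n)$ for all $n$. For self-adjoint $H$ the
Helffer--Sj\"ostrand formula reads \cite{Dav}
\begin{equation}\label{HS}
 F(H)=\frac1\pi\int\bar\partial\tilde F(z)(H-z)^{-1}d^2z .
\end{equation}
Let $X$ be self-adjoint, let $B$, $[B,X]$ and $[[B,X],X]$ be bounded, and let
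$\Xi'=\xi^2$ with $\xi\in C_0^\infty(\R)$. The commutator expansion to second
order gives
\begin{equation}\label{comm}
 \|[B,\Xi(X)]-\xi(X)[B,X]\xi(X)\|\le C_\xi\|[[B,X],X]\| .
\end{equation}

\subsection{The Gauge Transformation}\label{A:gauge}
The operator $U$ is the transformation of \cite{Sig}, with a Gaussian profile;
see also \cite{BBP}. It commutes with $A_\kappa$ and $\nabla\times A_\kappa$,
because the relevant scalar products are real by the symmetry $k\mapsto-k$.
Moreover $Up_lU^*=p_l-g\varphi(\nabla\zeta_{x_l})$ and
$UH_fU^*=H_f-g\varphi(i|k|\zeta)+g^2\||k|^{1/2}\zeta\|^2$. This gives
\eqref{gauge} with
\begin{gather*}
 \mathsf a_l=G_{\alpha x_l}-\nabla\zeta_{x_l},\qquad
 \mathsf b=-i|k|\zeta-i\alpha\sum_l\sigma_l\cdot(k\times G_{\alpha x_l}),\\
 v=\||k|^{1/2}\zeta\|^2-N\|G_0\|^2 .
\end{gather*}
The dilation leaves $k\cdot x_l$ and $|k||x_l|$ invariant. It only produces
powers of $e^{-\theta}$ and replaces $\kappa(|k|)$ by $\kappa(e^{-\theta}|k|)$.
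For small complex $\theta$ the function $v$ is bounded. Since
$\nabla\zeta_y=G_0$ at $y=0$, we have for every $n$
\begin{equation}\label{form}
 |\mathsf a_l|+|\nabla_{x_l}\cdot\mathsf a_l|+|\mathsf b|
 \le C_n\jb k^{-n}|k|^{-1/2}\min\{1,|k|\jb x\}.
\end{equation}

\subsection{Dilation Analyticity}\label{A:dil}
We use the following facts from \cite[Sections XIII.10--11]{RS}. For small
$\vartheta>0$ the spectrum of $\Hel(i\vartheta)$ lies in the closed lower
half-plane and meets $(-\infty,\Sigma)$ exactly in the $E_i$. These are isolated
semisimple eigenvalues, whose eigenvectors are the analytic continuations
$\phi(\theta)$ of the dilated vectors $\phi\in\ran P_i$. They decay
exponentially, so that $\jb x^n\phi(\theta)\in H^2$ for all $n$.

With the dilated $\zeta$ we have
\[
 J\phi=\exp\Bigl(-\frac{g^2}2\int\zeta^2dk\Bigr)e^{iga^*(\zeta)}
 \phi(\theta)\otimes\Omega .
\]
Since $\sup_x\|\zeta\|<\infty$ and $\|1_{|k|<\rho}\zeta\|\le C\rho\jb x$, the map
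$J$ is bounded and analytic in $(\theta,g)$, and
\begin{equation}\label{J}
 \|(1-\Pi_n)J\|+\|J'(1-\Pi_n)\|\le C|g|\rho_n .
\end{equation}
By \eqref{field} and \eqref{form}, $K$ is an analytic family of type A in
$\theta$. For large $r$ the point $z(\lambda,r)$ is in the resolvent set of the
whole family. For real $g$, $J'(K-z)^{-1}J$ equals $m(z)$ when the dilation
parameter is real. Hence $m_\infty(z)=m(z)$ at these points.

\subsection{Free Photons}\label{A:osc}
If $|u^{(n)}(r)|\le Cr^{1-n}\jb r^{-3}$ for $0\le n\le3$, then
$|\int_0^\infty e^{-itr}u(r)dr|\le C\jb t^{-2}$. To see this for $|t|\ge1$, split
the integral smoothly at $r=1/|t|$ and integrate the outer part by parts three
times. By Cauchy's estimates the hypothesis holds for $r\kappa(r)^2$ times any
function whose derivatives up to order three are polynomially bounded. In polar
coordinates this gives $\|\cC(t)\|+|\langle f',f_t\rangle|\le C\jb t^{-2}$, and
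\begin{multline}\label{wave}
 |\langle G_y,f_t\rangle|+|\langle k\times G_y,f_t\rangle|
 \le C\int_{S^2}\jb{t-\omega\cdot y}^{-2}d\omega\\
 \le\begin{cases}C\jb t^{-2}&\text{if }|y|\le|t|/2,\\
 C\jb t^{-1}&\text{for all }y.\end{cases}
\end{multline}

\section{The Hydrogen Atom and Optimality}

\begin{theoremA}\label{B1}
Let $N=\mathcal Z=1$ and $\kappa(r)=e^{-(r/\Lambda)^4}$, with $\Lambda$ large and
fixed. There is a $c>0$ such that for each small $g=\alpha^{3/2}$ some normalized
$2s$ state $\phi$ satisfies
\[
 \limsup_{s\to\infty}\,\bigl|\langle\Phi,e^{-isH_g}\Phi\rangle
 -\langle\phi,Ae^{-isM}\phi\rangle\bigr|\ge cg^4
\]
for all operators $A,M$ on $\ran P_1$ with $\|M-E_1\|<E_1-E_0$. In particular,
$\limsup_{s\to\infty}|b(g,s)|\ge cg^4$ in Theorem \ref{T1}.
\end{theoremA}

\begin{proof}
By \cite[Section 2]{BFS}, $H_g$ has for small $g$ a normalized ground state
$\Psi$ whose distance to $\ran P_0\otimes\Omega$ tends to $0$ with $g$. Thus
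$\Psi=\phi_0\otimes\Omega+o(1)$, where $\phi_0$ is $u_{1s}$ times a unit spinor.
Let $\phi$ be $u_{2s}$ times the same spinor. The ground state energy $E$ tends
to $E_0$, and $E\le E_0$ by the variational principle.

By parity $P_0p\phi=0$. So the $P_0$-component of the one-photon wave function of
$W_1\Phi$ is $\cO(\alpha|k|^{1/2}\kappa)$. Hence $\eta:=(H_0-E)^{-1}W_1\Phi$
satisfies $\|T\eta\|\le C$. Using $(H_0-E)\Psi=-W_g\Psi$, we find
\begin{align*}
 (E-E_1)\langle\Phi,\Psi\rangle=\langle W_g\Phi,\Psi\rangle
 &=-g\langle W_g\eta,\Psi\rangle+g^2\langle W_2\Phi,\Psi\rangle\\
 &=-g^2\langle\eta,W_1(\phi_0\otimes\Omega)\rangle+o(g^2).
\end{align*}
By dominated convergence the last scalar product tends to
\[
 \frac8{3\pi}\int_0^\infty\kappa(r)^2\sum_{i=1}^3
 \langle\partial_iu_{2s},r(\Hel-E_0+r)^{-1}\partial_iu_{1s}\rangle\,dr .
\]
The sum is bounded in $r$. As $r\to\infty$ it tends to
$\langle u_{2s},-\Delta u_{1s}\rangle=\langle u_{2s},|x|^{-1}u_{1s}\rangle$,
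which is a positive multiple of $\int_0^\infty r(1-r/4)e^{-3r/4}dr=16/27$. So the
integral is non-zero for large $\Lambda$, and
$|\langle\Phi,\Psi\rangle|^2\ge cg^4$.

The time average of $e^{isE}\langle\Phi,e^{-isH_g}\Phi\rangle$ is therefore at
least $cg^4$. If the exponential polynomial $\langle\phi,Ae^{-isM}\phi\rangle$ is
unbounded on $[0,\infty)$, there is nothing to prove. If it is bounded, its
average against $e^{isE}$ vanishes, because $E\notin\sigma(M)$.
\end{proof}

\begin{theoremA}\label{B2}
Let $\phi\in\ran P_j$ and $p:=\sum_lp_l$. Suppose that $P_ip\phi\ne0$ for some
$i$, as for the $2p$ states of hydrogen. Then there is no function
$w(s)=o(s^{-2})$ with $|\langle\phi,Y(s)\phi\rangle|\le w(s)$ for all $s\ge0$ and
all small $\alpha>0$.
\end{theoremA}

\begin{proof}
Suppose $w$ exists, and let $\xi\in C_0^\infty(\R)$. Since $Y''=\cC$, we have
\[
 \int\langle\phi,\cC(s+t)\phi\rangle\xi(t)\,dt=o(s^{-2})
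\]
uniformly in $\alpha$, and hence also for $\alpha=0$. In that case
\[
 \langle\phi,\cC(t)\phi\rangle
 =\frac8{3\pi}\int_0^\infty r\kappa(r)^2e^{-itr}dr\int e^{-it\lambda}d\nu(\lambda),
\]
where $\nu$ is the sum of the spectral measures of $\Hel-E_j$ in the components
of $p\phi$. By Lindel\"of's theorem $\kappa\to1$ at $0$ in smaller cones.
Rotating the contour shows that the first integral is $-t^{-2}(1+o(1))$. So the
Fourier transform of $\hat\xi\,d\nu$ tends to $0$ as $s\to\infty$, and this
measure has no atoms. But $\nu$ has an atom at $E_i-E_j$, and we can choose $\xi$
with $\hat\xi(E_i-E_j)\ne0$.
\end{proof}

\end{document}
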